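\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathbb{C}_{f^\infty}}
\newcommand{\AD}{\mathbf{S}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sm}{\setminus}
\newcommand{\wu}{\mathsf{u}}
\newcommand{\ww}{\mathsf{w}}

\title[Landing equivalence of filaments]{Dynamic Partitions and the Landing Equivalence of Filaments for Entire Functions with Bounded Singular Orbits}
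\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a transcendental entire function with bounded post-singular set, filaments take the place of dynamic rays, and all periodic filaments land. We determine which of them land together, assuming only that the singular values do not accumulate on the Julia set. Our first main result provides a dynamic partition for the function itself such that two periodic or preperiodic filaments land together exactly when their itineraries are equivalent. For functions of arbitrary growth, this was known for a suitable iterate of a post-singularly finite function.

Our second main result concerns post-singularly finite functions and all external addresses, including non-periodic and unbounded ones. Two accumulation sets are equal if the itineraries are equivalent, and disjoint otherwise.
\end{abstract}

\maketitle
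\tableofcontents

\section{Introduction}

Much of what is known about polynomial Julia sets comes from knowing which dynamic rays share a landing point. For a post-critically finite polynomial, this is decided by symbolic dynamics. A critical portrait cuts the circle of angles into sectors, and the sequence of sectors visited by an angle, its \emph{itinerary}, determines where the ray lands \cite{BFH,Po}.

The escaping set of a transcendental entire function need not contain any curves \cite{RRRS}. If the post-singular set is bounded, then by work of Benini and Rempe \cite{BR} it still decomposes into connected sets called \emph{filaments}. These are labeled by external addresses, and every periodic filament lands. Pfrang, Petrat, Reinke and Schleicher \cite[Theorem~9.11]{PPRS} described in terms of itineraries which filaments land together. Their theorem has three restrictions: the function must be post-singularly finite, it must be replaced by an iterate, and the addresses must be periodic or preperiodic.

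Our first main result allows infinite singular orbits and needs no iterate.

\begin{maintheorem}[Landing equivalence]\label{main:A}
Let $f$ be a transcendental entire function with bounded post-singular set, and suppose that no accumulation point of the set of singular values lies in the Julia set. Then $f$ itself has a dynamic partition with the following properties. Two periodic filaments land together if and only if their addresses have the same itinerary. Two periodic or preperiodic filaments land together if and only if their addresses have equivalent itineraries.
\end{maintheorem}

For post-singularly finite functions, our second main result removes the third restriction as well.

\begin{maintheorem}[Arbitrary addresses]\label{main:B}
If $f$ is post-singularly finite, then the partition in Theorem~\ref{main:A} can be chosen so that the following holds for any two external addresses. Their accumulation sets are equal if their itineraries are equivalent, and disjoint otherwise. In particular, if one of them lands, then the other lands at the same point if and only if the itineraries are equivalent.
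\end{maintheorem}

The precise versions are Theorems~\ref{thm:periodic}, \ref{thm:preperiodic} and~\ref{thm:all}. The equivalence of itineraries has the same form as in \cite{PPRS}: apart from equality, it only accounts for filaments that meet at a critical point.

Some comments on the hypotheses are in order. Theorem~\ref{main:A} applies to every function that has finitely many singular values, all with bounded orbits. If there are $n$ singular values, then each sector of the partition is a union of at most $n$ intervals. There may be Siegel disks, Cremer points, parabolic cycles and recurrent singular values, and we assume nothing about growth or local connectivity. The theorem also applies to all geometrically finite functions. It does not cover the full range of the landing theorem in \cite{BR}, because we leave open the case of singular values that accumulate on the Julia set. We use the hypothesis to make preperiodic filaments land and to cut the space of addresses at only finitely many places. Theorem~\ref{main:B} is stated for accumulation sets because even post-singularly finite exponential maps have rays at bounded addresses that do not land \cite{R}.

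The partition in \cite{PPRS} is the preimage of an invariant spider, whose legs join the post-singular points to $\infty$. In our setting no filament need land at a singular value, so we proceed in the opposite direction. We start from the landing relation, locate each singular value in one of its gaps, and cut the gaps in a way that is compatible with the shift. Instead of expansion near the post-singular set, we use a normal family argument (Proposition~\ref{pro:closed}).

Dynamic partitions were introduced for several classes of exponential maps in \cite{SZ}, and for geometrically finite functions with rays in \cite{MB}. For polynomials that are not post-critically finite, there are landing criteria by Kiwi \cite{K2}, when all cycles are repelling, and by Zeng \cite{Z}, when the Julia set is locally connected. We borrow several ideas. Leaves and gaps are due to Thurston \cite{T}. Proposition~\ref{pro:closed} is a counterpart of the closedness of rational laminations \cite{K1}. Our choice of cuts imitates the supporting rays of \cite{Po} and the partitions of \cite{SZ} for attracting exponential maps. The extended plane is taken from \cite{PPRS}. The proof of Theorem~\ref{main:B} uses the invariant spiders of that paper, while the proof of Theorem~\ref{main:A} does not.

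Section~\ref{sec:background} fixes notation and recalls the results of \cite{BR}. In Section~\ref{sec:landing} we show that preperiodic filaments land, and we model finite sets of filaments by arcs. Section~\ref{sec:gaps} studies the action of the shift on gaps, and Section~\ref{sec:partitions} constructs the partition. Theorem~\ref{main:A} is proved in Section~\ref{sec:equivalence}, and Theorem~\ref{main:B} in Section~\ref{sec:all}.

\section{Background and conventions}\label{sec:background}

\begin{conv}
Throughout, $f$ satisfies the hypotheses of Theorem~\ref{main:A}. We write $S(f)$, $P(f)$ and $J(f)$ for its singular, post-singular and Julia sets, and $f^n$ for its iterates.
\end{conv}

\subsection{Singular pieces and the extended plane}

The set $S(f)\cap J(f)$ is finite, and $S(f)\sm J(f)$ is compact. By \cite{EL}, all Fatou components are simply connected and all escaping points lie in $J(f)$. Hence $S(f)$ is covered by finitely many disjoint \emph{singular pieces}, each of which is a singular value in $J(f)$ or a closed Jordan disk in the Fatou set. If $S(f)$ is finite, we take the singular values themselves as pieces. Since $S(f^k)\subset\bigcup_{j<k}f^j(S(f))$, all iterates of $f$ satisfy our hypotheses too.

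Let $p\in J(f)$, and let $O\subsetneq\C$ be a simply connected neighborhood of $p$ with $O\cap S(f^k)\subset\{p\}$. On each component of $f^{-k}(O)$, the map $f^k$ is conformally equivalent to $z^d$ on the unit disk or to $\exp$ on the left half-plane, with $p$ corresponding to $0$. In the second case we add a point ``at infinity'', whose punctured neighborhoods correspond to smaller half-planes. The point added for $f^k$ and $p$ is identified with the corresponding point for $f^{k+1}$ and $f(p)$.

This yields the \emph{extended plane} $\CE$, to which $f$ extends continuously; compare \cite[Section~2.1]{PPRS}. Each component of $f^{-k}(O)$ now has exactly one preimage of $p$. A connected open subset of $\CE$ stays connected when the added points are removed. A point of $\CE$ is \emph{critical} if $f$ is not locally injective there. Its image is then a singular value.

\subsection{External addresses and filaments}

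Choose a large disk $D_0\supset P(f)$ around $0$, and an arc $\alpha$ from $\partial D_0$ to $\infty$ that avoids $D_0$ and the closure of $f^{-1}(\C\sm\overline{D_0})$. Put $W_0:=\C\sm(\overline{D_0}\cup\alpha)$. The components of $f^{-1}(W_0)$ are the \emph{fundamental domains}. We order them counterclockwise at $\infty$, starting from $\alpha$. Each fundamental domain $F$ has an immediate predecessor and an immediate successor $F^+$.

An \emph{external address} is a sequence $s=s_0s_1\dots$ of fundamental domains. It is \emph{bounded} if it has finitely many distinct entries. The space $\AD$ of addresses carries the shift $\sigma$, the lexicographic order $<$, the order topology and the induced cyclic order $\prec$. Intervals are taken in the cyclic order. A \emph{cylinder} is the set of addresses that begin with a given word. We write $\Q$ for the countable set of periodic and preperiodic addresses. Two disjoint sets are \emph{unlinked} if there are no $a,a'$ in one and $b,b'$ in the other with $a\prec b\prec a'\prec b'$.

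The components of $f^{-n}(W_0)$ are the \emph{tails} of level $n$. They are Jordan domains on the sphere with $\infty$ on the boundary. They are labeled by the words of length $n$, and their cyclic order at $\infty$ is that of the labels. Let $\tau_n(s)$ be the tail labeled $s_0\dots s_{n-1}$, and let $f_s^{-n}\colon W_0\to\tau_n(s)$ be the inverse branch. Then $f(\tau_{n+1}(s))=\tau_n(\sigma s)$, and all large points of $\tau_{n+1}(s)$ lie in $\tau_n(s)$ \cite[Section~3]{BR}.

\begin{Def}[Landing]
For a base point $\zeta\in W_0$, put $\zeta_n(s):=f_s^{-n}(\zeta)$. The address $s$, or its filament, \emph{lands} at $p\in\CE$ if $\zeta_n(s)\to p$ for every $\zeta$. We then write $L(s):=p$.
\end{Def}

We use the following results of \cite{BR}; see Theorem~1.1, Section~4 and the landing theorem for periodic filaments there.

\begin{Thm}[Benini--Rempe]\label{thm:BR}
The escaping set is the disjoint union of the filaments $G_s$, $s\in\AD$, and $f(G_s)=G_{\sigma s}$. Moreover:
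\begin{enumerate}
\item A subset of $G_s$ on which the iterates tend to $\infty$ uniformly lies in $\tau_n(s)$ for all large $n$.
\item For $a\in\Q$, the filament $G_a$ is connected. It contains an unbounded closed connected set $X_a\subset W_0$ on which the iterates tend to $\infty$ uniformly.
\item If $a$ is periodic, then $G_a$ lands at a repelling or parabolic periodic point. The closure $\overline{G_a}=G_a\cup\{L(a)\}$ does not separate $\C$. Outside any neighborhood of $L(a)$, the iterates tend to $\infty$ uniformly on $G_a$.
\item Every repelling or parabolic periodic point is the landing point of at least one and at most finitely many periodic filaments.
\end{enumerate}
\end{Thm}

In (3), the convergence $f_a^{-n}\to L(a)$ is locally uniform by Montel's theorem. By (1), $f$ is injective on each filament, and for every word $\ww$ of length $k$ we have
\begin{equation}\label{eq:tail}
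f_{\ww}^{-k}(X_a)\subset G_{\ww a}.
\end{equation}
Indeed, for large $n$ the left side is an unbounded connected subset of $\tau_k(\ww)\cap f^{-k}(\tau_n(a))$, so it lies in $\tau_{n+k}(\ww a)$.

Every open neighborhood of an unbounded closed connected set contains an arc to $\infty$. Hence every neighborhood of $X_a$ contains an arc that tends to $\infty$ through all the tails $\tau_n(a)$.

\subsection{Cuts}

Let $\T$ be the set of Dedekind cuts of $\AD$. The two trivial cuts are identified to a single cut, which we also call $\alpha$. The set $\T$ is cyclically ordered and compact. Each address $a$ has two adjacent cuts $a^-$ and $a^+$, its \emph{banks}. For $a\ne b$, the intervals $[a^+,b^-]$ and $[b^+,a^-]$ are open and closed, and they partition $\T$.

The \emph{lifts} of an interval $[a,b]$ are the intervals $[Fa,Fb]$ if $a<b$, and $[Fa,F^+b]$ if $a>b$. The shift maps each lift, including its cuts, bijectively onto $[a,b]$. A cut is \emph{regular} if it lies in some lift, and \emph{irregular} otherwise. For example, $\alpha$ is irregular.

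Thus $\sigma$ is defined on the open set of regular cuts, and it is locally an order isomorphism there. A compact set of regular cuts is covered by finitely many lifts. If all iterates of a cut are regular, then the cut splits a nested sequence of cylinders, so it is a bank.

\section{Landing and topology of filaments}\label{sec:landing}

\begin{Lem}[Landing of preperiodic filaments]\label{lem:landing}
Let $a\in\Q$. Then $G_a$ lands, and its closure in $\CE$ is $\widehat G_a:=G_a\cup\{L(a)\}$. There is a simply connected domain $O_a\subset\C$ that contains $G_a$ and a punctured neighborhood of $L(a)$, and that meets no singular piece other than possibly $L(a)$. For every $F$, the component of $f^{-1}(O_a)$ containing $G_{Fa}$ contains a punctured neighborhood of $L(Fa)$.
\end{Lem}

\begin{proof}
Let $b=\sigma^ka$ be periodic, and put $p=L(b)$. Let $A$ be the union of the singular pieces and their images under $f,\dots,f^k$. Then $A\sm\{p\}$ is compact, has finitely many components and is disjoint from $\overline{G_b}$. The complement of $\overline{G_b}$ is connected and contains an arc to $\infty$, so we can join each of these components to $\infty$ within it. Remove these arcs and $A\sm\{p\}$ from $\C$, and let $O$ be the remaining component that contains $\overline{G_b}$. It is simply connected, and $O\cap S(f^{k+1})\subset\{p\}$.

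Let $O_a$ be the component of $f^{-k}(O)$ containing $G_a$, and let $p'$ be the preimage of $p$ that belongs to it. A point of a singular piece in $O_a$ is mapped to $A\cap O\subset\{p\}$, so it equals $p'$.

Choose a continuum $Y\subset W_0$ that contains $\zeta$ and meets all the sets $X_{\sigma^jb}$. The sets $f_b^{-n}(Y)$ shrink to $p$, and their lifts $f_a^{-n-k}(Y)$ meet $G_a$ by \eqref{eq:tail}. So for large $n$ these lifts lie in $O_a$, and they converge to $p'$. Hence $G_a$ lands at $p'$, and $p'$ is in its closure. The same argument with $k+1$ proves the last claim.

Now let $y$ be any point in the closure of $G_a$. Increasing $k$, we may assume that $f^k(y)\in\C$, so $f^k(y)\in\overline{G_b}$. If $f^k(y)=p$, then $y=p'$. Otherwise $y$ escapes and lies on some filament $G_{a'}$. By Theorem~\ref{thm:BR}(3), a sequence in $G_a$ that converges to $y$ escapes uniformly, so it lies in $\tau_n(a)$ for all large $n$. Since $y$ lies in the open set $\tau_n(a')$ for large $n$, we get $a'=a$.
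\end{proof}

\begin{Def}[Landing equivalence]
Put $\Pi:=L(\Q)$. For $a,b\in\Q$ we write $a\sim b$ if $L(a)=L(b)$. The equivalence classes are simply called \emph{classes}, and each address outside $\Q$ counts as a class by itself. A class is \emph{critical} if it lies in $\Q$ and its landing point is critical. A \emph{leaf} is a pair $\{a,b\}$ with $a\ne b$ and $a\sim b$.
\end{Def}

Filaments can have complicated topology, but any finite number of them can be replaced by arcs.

\begin{Def}[Models]\label{def:model}
A \emph{model} for a finite set $E\subset\AD$ is a family of arcs $\gamma_a$, $a\in E$, each running from a point of $\C$, its \emph{center}, to $\infty$. We require:
\begin{enumerate}
\item Arcs of the same class meet exactly in their common center, and arcs of different classes are disjoint. If $a\in\Q$ and $L(a)\in\C$, then the center is $L(a)$. Apart from these centers, the arcs avoid the singular pieces.
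\item The arc $\gamma_a$ tends to $\infty$ through $\tau_n(a)$ for every $n$.
\item Let $\tilde\gamma_{Fa}$ be the lift of $\gamma_a$ under $f$ that tends to $\infty$ through $F$. Then $\tilde\gamma_c$ and $\tilde\gamma_{c'}$ start at the same point of $\CE$ if and only if $c\sim c'$.
\end{enumerate}
\end{Def}

\begin{Lem}[Existence of models]\label{lem:model}
Every finite set $E\subset\Q$ has a model. The arcs of each class can be chosen in any given neighborhood of the union of the corresponding sets $\widehat G_a$. Every model can be extended by finitely many addresses outside $\Q$.
\end{Lem}

\begin{proof}
Choose neighborhoods $V_p$ of the points $p\in L(E)$ with disjoint closures. They are small disks or, for points at infinity, preimage components of small disks. By Lemma~\ref{lem:landing}, we may assume for all $a\in E$ that $\overline{V_p}$ avoids $X_a$, that it avoids $G_a$ if $L(a)\ne p$, and that $\overline{V_p}\cap\C\subset O_a$ if $L(a)=p$.

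The sets $G_a$ are disjoint and closed in $\C\sm L(E)$. So they have disjoint connected open neighborhoods $N_a\subset O_a$, as thin as we like, that avoid $\overline{V_p}$ for $p\ne L(a)$. Start $\gamma_a$ at $\infty$, following $X_a$ within $N_a\cap W_0$. Continue in $N_a$ up to the first point of $\overline{V_{L(a)}}$. Finally, join the endpoints on $\partial V_p$ to a common center in $V_p$. We take $p$ as the center if $p\in\C$.

Conditions (1) and (2) hold. The arc $\gamma_a$ lies in $O_a$, and its unbounded end can be joined to $X_a$ within $O_a\cap W_0$. By \eqref{eq:tail}, $\tilde\gamma_{Fa}$ and $G_{Fa}$ lie in the same component of $f^{-1}(O_a)$. Hence $\tilde\gamma_{Fa}$ starts in the component of $f^{-1}(V_{L(a)})$ that contains $L(Fa)$. This component has exactly one preimage of the center, and (3) follows.

For $s\notin\Q$, take an arc that tends to $\infty$ through all $\tau_n(s)$, and keep only a part close to $\infty$.
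\end{proof}

\begin{Pro}[Structure of classes]\label{pro:classes}
\leavevmode
\begin{enumerate}
\item Distinct classes are unlinked.
\item A class is finite, unless it lies in $\Q$ and its landing point is not in $\C$. In that case it is ordered like $\Z$. All addresses in $\Q$ that land at a periodic point are periodic.
\item Let $\nu(a)$ be the cyclic predecessor of $a$ in its class, with $\nu(a)=a$ for a singleton. The shift maps classes onto classes and commutes with $\nu$. It is injective on every non-critical class.
\item Suppose that a leaf $\{a,b\}$ separates two addresses $c,c'\in\Q$ outside its class. Then $\widehat G_a\cup\widehat G_b$ separates $G_c$ from $G_{c'}$ in $\CE$.
\end{enumerate}
\end{Pro}

\begin{proof}
In a model, the arcs of different classes are disjoint. This gives (1).

Let $p\in\Pi$ and $f(p')=p$. By the previous proof, the class of $p'$ consists of the addresses of the lifts that start near $p'$. Their cyclic order at the common starting point is their cyclic order at $\infty$. If $p'$ is not critical, then $\sigma$ is therefore an order-preserving bijection between the two classes. Periodic points in $\Pi$ are not critical, so their classes consist of periodic addresses, and they are finite by Theorem~\ref{thm:BR}(4). If $p'$ is critical, then $p\in\C$. If the class of $p$ is finite, then the class of $p'$ winds around it as prescribed by the local form $z^d$ or $\exp$. Induction on the preperiod gives (2) and (3).

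If (4) fails, then some path joins $G_c$ to $G_{c'}$ and avoids $\widehat G_a\cup\widehat G_b$. Choose a model for $\{a,b\}$ that avoids this path, $G_c$ and $G_{c'}$. The curve $\gamma_a\cup\gamma_b$ has $X_c$ and $X_{c'}$ on different sides, a contradiction.
\end{proof}

\section{Gaps and invariant cuts}\label{sec:gaps}

\begin{Def}[Gaps and steps]
The \emph{sides} of a leaf $\{a,b\}$ are the intervals $[a^+,b^-]$ and $[b^+,a^-]$. A \emph{gap} is a maximal set of cuts no two of which are separated by a leaf. It is \emph{regular} if all of its cuts are regular, and \emph{irregular} otherwise. A \emph{step} of a gap $K$ is a pair $(x,y)$ in $K$ such that the open interval from $x$ to $y$ does not meet $K$. We allow $x=y$ if $K=\{x\}$.
\end{Def}

Gaps are closed, and they partition $\T$. Given a gap $K$, a \emph{shadow} is a side of a leaf that does not contain $K$. The shadows cover $\T\sm K$. Two leaves that cross or share an address belong to the same class. Therefore the union of two shadows that overlap or abut is again a shadow.

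\begin{Lem}[Description of steps]\label{lem:steps}
A pair $(x,y)$ of cuts is a step of a gap if and only if one of the following holds:
\begin{enumerate}
\item $(x,y)=(a^-,\nu(a)^+)$ for some address $a$;
\item $x$ is not of the form $a^-$, $y$ is not of the form $b^+$, and there are leaves $\{a,b\}$ with $x\prec a\prec b\prec y$ for which $a$ and $b$ are arbitrarily close to $x$ and $y$, respectively.
\end{enumerate}
If $(x,y)$ is a step and $x,y$ are regular, then $(\sigma x,\sigma y)$ is a step.
\end{Lem}

\begin{proof}
In both cases, every cut strictly between $x$ and $y$ is separated from them by a leaf. Suppose that a leaf $\{e,e'\}$ separates $x$ from $y$. In case (1), exactly one of $e,e'$ lies in $(\nu(a),a)$, which contradicts Proposition~\ref{pro:classes}(1). In case (2), the leaf $\{e,e'\}$ crosses all leaves $\{a,b\}$ close to $\{x,y\}$. Its class then has infinitely many elements on both sides of $\{e,e'\}$, which contradicts Proposition~\ref{pro:classes}(2). So $(x,y)$ is a step.

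Conversely, let $(x,y)$ be a step. If $x=a^-$ or $y=b^+$, then we are in case (1), because either member of a step determines the other. Otherwise, every compact interval of cuts strictly between $x$ and $y$ is covered by finitely many shadows, and hence by a single one. This gives (2).

Both types are preserved by $\sigma$: the first because $\sigma$ commutes with $\nu$, and the second because $\sigma$ is locally an order isomorphism.
\end{proof}

For a gap $K$, let $\tilde K=\Z\times K$ be the linearly ordered set obtained by unrolling its cyclic order. We write $x\mapsto x+1$ for one full turn.

\begin{Lem}[Regular gaps are coverings]\label{lem:covering}
If $K$ is a regular gap, then $\sigma(K)$ is a gap $K'$. The map $\sigma$ lifts to an order isomorphism $\tilde\sigma\colon\tilde K\to\tilde K'$ with $\tilde\sigma(x+1)=\tilde\sigma(x)+d$ for some $d\ge1$, the \emph{degree} of $K$.
\end{Lem}

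\begin{proof}
If a leaf separated $\sigma(K)$, then $K$ would split into two non-empty compact sets. Some step of $K$ would lead from one to the other, and its image could not be a step. So $\sigma(K)$ lies in a gap $K'$.

Divide $K$ into finitely many consecutive closed intervals, each contained in a lift. Each of them is mapped increasingly onto an interval of $K'$, since an omitted cut would lie inside the image of a step. Consecutive intervals share an endpoint or are joined by a step, and the same is then true of their images. The claim follows.
\end{proof}

We call a gap \emph{exceptional} if it belongs to a periodic cycle of regular gaps that all have degree $1$.

\begin{Pro}[Invariant cuts]\label{pro:theta}
One can choose a cut $\theta(K)\in K$ in every gap $K$ such that:
\begin{enumerate}
\item if $K$ is irregular, then $\theta(K)$ is irregular;
\item if $K$ is regular and not exceptional, then $\sigma(\theta(K))=\theta(\sigma(K))$.
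\end{enumerate}
\end{Pro}

\begin{proof}
Choose an irregular cut in each irregular gap, and any cut in each exceptional gap.

Next let $K$ belong to a cycle of regular gaps that is not exceptional. The return map lifts to an order automorphism $h$ of $\tilde K$ with $h(x+1)=h(x)+d$, where $d\ge2$. For large $n$, the map $h^{-1}$ sends the compact interval $[x-n,x+n]$ into itself. An increasing self-map of a complete linear order has a fixed point. So the return map fixes a cut of $K$, and we use its orbit for this cycle.

In each grand orbit of gaps that contains neither a cycle nor an irregular gap, choose one cut and use its forward orbit. Every remaining gap is an iterated preimage of a gap that has already been treated. Since regular gaps are mapped onto gaps, we can extend the choice by taking preimages.
\end{proof}

\section{Dynamic partitions}\label{sec:partitions}

\begin{Def}[Dynamic partitions and itineraries]\label{def:partition}
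A \emph{dynamic partition} is a partition $\I$ of $\AD$ into pairwise unlinked \emph{sectors} such that:
\begin{enumerate}
\item $\sigma$ maps each sector bijectively onto $\AD$ and preserves its cyclic order;
\item there is a finite set of cuts, the \emph{marks}, such that if $[a,b]$ contains no mark, then each lift of $[a,b]$ lies in one sector.
\end{enumerate}
The inverses of the maps in (1) are the \emph{branches} of $\I$. The \emph{itinerary} of $s$ is the sequence of sectors containing $s,\sigma s,\sigma^2s,\dots$.
\end{Def}

If there are $n$ marks, then each sector is a union of at most $n$ intervals, and only finitely many initial entries occur in it. The left sectors $I^-$ of \cite[Section~6]{PPRS} form a dynamic partition in this sense.

We first locate the singular pieces. The components of the complement of a model for $E$ are its \emph{faces}. If $a,b$ are consecutive in $E$, then the interval $[a^+,b^-]$ belongs to the face that reaches $\infty$ between $\gamma_a$ and $\gamma_b$. Two such intervals belong to the same face if and only if no leaf in $E$ separates them. In particular, each gap belongs to a unique face.

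\begin{Lem}[Position of singular pieces]\label{lem:position}
To each singular piece $v\notin\Pi$ one can assign a gap $K(v)$ so that every finite set $E\subset\AD$ has a model in which each such $v$ lies in the face of $K(v)$.
\end{Lem}

\begin{proof}
Choose models for finite sets $E_1\subset E_2\subset\dots$ that exhaust $\Q$. Let $x_n(v)$ be a cut that belongs to the face of $v$ in the $n$-th model. Pass to a subsequence along which all $x_n(v)$ converge, and let $K(v)$ be the gap of the limit. Sides of leaves are open. So for large $n$, no leaf in $E$ separates $x_n(v)$ from $K(v)$. Restrict the $n$-th model to $E\cap\Q$, and add the remaining addresses by Lemma~\ref{lem:model}.
\end{proof}

For each singular value $v\in\Pi$, choose an address $a_v\in\Q$ that lands at $v$. Our marks will be
\begin{equation}\label{eq:marks}
a_v^+\quad\text{for }v\in\Pi,\qquad\qquad\theta(K(v))\quad\text{for the other singular pieces }v.
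\end{equation}
An interval $[a^+,b^-]$ is \emph{free} if it contains none of the cuts $\theta(K(v))$ and no $a_v$ lies in $(a,b)$. The \emph{corner} at an address $a$ is the pair of banks $\{\nu(a)^+,a^-\}$. It is convenient to construct the branches on banks first.

\begin{Pro}[Existence of branches]\label{pro:branches}
There is a family of maps $g$ from the set of banks to itself with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Each $g$ satisfies $\sigma\circ g=\mathrm{id}$ and preserves the cyclic order. The images of these maps are pairwise unlinked and partition the set of banks.
\item Each $g$ maps the banks in a free interval onto the banks in one of its lifts.
\item Each $g$ maps the banks of a class to banks of a single class, and it maps corners to corners.
\item All banks of a non-critical class lie in the image of the same $g$.
\end{enumerate}
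\end{Pro}

\begin{proof}
Fix a finite set $E_0\subset\Q$ with at least two elements. Let it contain all $a_v$ and, for any two distinct gaps among the $K(v)$, a leaf that separates them. Let $E\supset E_0$ be finite, and take a model as in Lemma~\ref{lem:position}.

We give each singular piece $v$ a \emph{leg}. If $v\in\Pi$, the leg is $\gamma_{a_v}$. Otherwise it is an arc from $v$ to $\infty$ within the face of $v$, running between the two consecutive arcs of the model that enclose $\theta(K(v))$. We choose the legs disjoint from each other and from the other pieces. The complement $B$ of all pieces and legs is a simply connected domain without singular values. So $f$ maps each component $D$ of $f^{-1}(B)$ conformally onto $B$.

Identify $a^-$ and $a^+$ with the two sides of $\gamma_a$, and likewise for the lifted arcs. Each bank of $E$ has exactly one lift in $D$. This defines a map $g$ from the banks of $E$ to those of $\sigma^{-1}(E)$. Join a point of $B$ to $\infty$ by disjoint arcs in $B$ that end up following the banks of $E$. Their lifts to $D$ have the same cyclic order, and their lifts to different components are disjoint. This proves (B1) for these maps.

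We claim that the maps $g$ do not depend on the model or on the legs. Consider the graph on the banks of $E$ with the following edges.
\begin{enumerate}[label=(\roman*)]
\item Join $a^+$ to $b^-$ if $a,b$ are consecutive in $E$ and $[a^+,b^-]$ contains no $\theta(K(v))$.
\item Join $b^+$ to $a^-$ if $b$ is the cyclic predecessor of $a$ among the elements of $E$ in its class.
\item Join $a^-$ to $a^+$ if $a$ is none of the $a_v$.
\end{enumerate}
Each edge is realized by a path in $B$: near $\infty$ in case (i), around the center in case (ii), and across $\gamma_a$ in case (iii). Lifting these paths to $D$ gives the following rules. In case (i), the two images under $g$ are the ends of a lift of $[a^+,b^-]$. In case (ii), if $g(a^-)=c^-$, then $g(b^+)=c'^+$, where $c'$ is the predecessor of $c$ among the elements of $\sigma^{-1}(E)$ in its class. Here we use Definition~\ref{def:model}(3). In case (iii), the images are the two banks of one address. In each case, the value of $g$ at one end of the edge determines the value at the other end, by a rule that involves neither the model nor the legs.

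The graph is connected. Indeed, the banks of a face form a cycle in which edges of types (i) and (ii) alternate. At most one edge is missing from this cycle, because at most one of the gaps $K(v)$ belongs to the face. Moreover, the disjoint arcs $\gamma_{a_v}$ do not separate the plane, so the faces are connected to each other by edges of type (iii). Hence $g$ is determined by a single value, and the claim follows.

A model with legs for a larger set restricts to one for $E$. So the maps for different sets $E$ are compatible. They define maps on all banks that satisfy (B1). The rules (i) and (iii) give (B2).

The banks at one center form a cycle of edges of types (ii) and (iii), with at most one edge missing. This gives the first part of (B3). For the second part, apply rule (ii) with $a,\nu(a)\in E$, and use that $\sigma$ commutes with $\nu$. Finally, (B4) follows from (B3), because $\sigma$ maps a non-critical class bijectively onto a class.
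\end{proof}

For an address $a$, define the address $g(a)$ by $g(a)^-=g(a^-)$. By (B1) and (B2), the sets $g(\AD)$ form a dynamic partition with the marks \eqref{eq:marks}. From now on, $\I$ denotes this partition.

A critical class is mapped onto one of the finitely many finite classes that land at singular values. Therefore
\begin{equation}\label{eq:finite}
\text{each sector contains only finitely many addresses of critical classes.}
\end{equation}

\section{The landing equivalence relation}\label{sec:equivalence}

We begin with an observation that will be used several times.

\begin{Lem}[Monotone orbits]\label{lem:monotone}
Let $w$ be a bounded address. Suppose that the sequence $\sigma^{qn}w$ is monotone in the linear order obtained by opening $\AD$ at some cut. Then the sequence is eventually constant.

Consequently, for any dynamic partition, an address of period $q$ shares its itinerary with only finitely many addresses, and all of them are fixed by $\sigma^q$.
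\end{Lem}

\begin{proof}
The sequence visits finitely many cylinders of length $q$, and these form finitely many intervals. By monotonicity it eventually stays in one of them. So the blocks of length $q$ in $w$ are eventually all equal.

Now let $a$ have period $q$, and let $\X$ be the set of addresses with the itinerary of $a$. Their entries lie in a fixed finite set. The map $\sigma^q\colon\X\to\X$ is injective, preserves the cyclic order and fixes $a$. So all its orbits are monotone, hence eventually constant, hence constant.
\end{proof}

\begin{Lem}[Separating classes]\label{lem:crossing}
Suppose that $s$ and $t$ have the same itinerary and are separated by a leaf whose class $C$ contains neither of them. Then some address in $C$ also has this itinerary.
\end{Lem}

\begin{proof}
One side of the leaf contains only finitely many elements of $C$. So there is an $e\in C$ whose corner separates $s^-$ from $t^-$. By (B3), this corner is the image of the corner at $\sigma e$ under some branch $g$. The images of different branches are unlinked, so $s^-$ and $t^-$ lie in the image of the same $g$. Hence $e$ lies in the sector of $s$ and $t$. Since $g$ preserves the cyclic order, the corner at $\sigma e$ separates $\sigma s^-$ from $\sigma t^-$. The claim follows by induction.
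\end{proof}

The next result is the analytic ingredient of the proof. The leaves in it may meet the post-singular set, so we pull back regions bounded by leaves, instead of paths in $\C\sm P(f)$.

\begin{Pro}[Periodic steps are leaves]\label{pro:closed}
Let $u\ne w$ be periodic addresses such that $(u^+,w^-)$ is a step of a gap. Then $u\sim w$.
\end{Pro}

\begin{proof}
Write $u=\wu\wu\dots$ and $w=\ww\ww\dots$ with words $\wu,\ww$ of the same length $q$. By Lemma~\ref{lem:steps}, there are leaves $\{a,b\}$ with $a>u$ arbitrarily close to $u$ and $b<w$ arbitrarily close to $w$.

For $0\le j<q$, the addresses slightly larger than $\sigma^ju$ lie in one sector, and so do those slightly smaller than $\sigma^jw$. By \eqref{eq:finite} and (B4), these two sectors coincide. Call this sector $I_j$, and call its branch $g_j$.

Fix a leaf $\{a,b\}$ with $u\prec a\prec b\prec w$ so close to $\{u,w\}$ that all addresses in $(u,a]$ begin with $\wu$, all addresses in $[b,w)$ begin with $\ww$, and all of them have itineraries beginning with $I_0\dots I_{q-1}$. Put $a_n:=\wu^na$ and $b_n:=\ww^nb$. Then
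\[
u\prec a_{n+1}\prec a_n\prec b_n\prec b_{n+1}\prec w,
\]
and $g_0\circ\dots\circ g_{q-1}$ maps $a_n$ to $a_{n+1}$ and $b_n$ to $b_{n+1}$. By (B3), all pairs $\{a_n,b_n\}$ are leaves. For large $n$ the address $a_n$ is not periodic, so its landing point is not periodic either. Discarding finitely many $n$, we may therefore assume that the landing points $L(a_n)$ are all distinct.

The sets $Z_n:=\widehat G_{a_n}\cup\widehat G_{b_n}$ are closed, connected and disjoint in $\CE$, and $f^q(Z_{n+1})\subset Z_n$. By Proposition~\ref{pro:classes}(4), $Z_n$ separates $Z_i$ from $Z_j$ whenever $i<n<j$. Let $Y_n$ be the component of $\CE\sm(Z_{n-1}\cup Z_{n+1})$ that contains $Z_n$. The domain $Y_n\cap\C$ is simply connected, because all components of $(Z_{n-1}\cup Z_{n+1})\cap\C$ are unbounded.

If $m\ge n+3$, then $Y_m$ avoids $Z_{n+1}$, since $Z_{m-1}$ lies between them. Hence $Z_{n+1}$ separates $Y_n$ from $Y_m$, and these sets are disjoint. Each singular piece of $f^q$ is a point or a connected subset of the Fatou set, so it is contained in every $Y_n$ that it meets. It follows that $Y_n\cap S(f^q)=\emptyset$ for all large $n$.

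For such $n$, the map $f^q$ sends the component of $f^{-q}(Y_n\cap\C)$ containing $Z_{n+1}\cap\C$ conformally onto $Y_n\cap\C$. This component avoids $Z_n$ and $Z_{n+2}$, so it lies in $Y_{n+1}$. Fix a large $n$. By composition we obtain branches $h_k\colon Y_n\cap\C\to Y_{n+k}$ of $f^{-qk}$. They omit $Z_{n-1}$, so they form a normal family.

By \eqref{eq:tail} and induction on $k$, we have $h_k=f_u^{-qk}$ on a fixed disk around a point of $X_{a_n}$, and $h_k=f_w^{-qk}$ on a fixed disk around a point of $X_{b_n}$. A limit function of the $h_k$ thus equals $L(u)$ on the first disk and $L(w)$ on the second. By the identity theorem, $L(u)=L(w)$.
\end{proof}

\begin{Thm}[Landing of periodic filaments]\label{thm:periodic}
Two periodic filaments land together if and only if their addresses have the same itinerary with respect to $\I$.
\end{Thm}

\begin{proof}
Periodic classes are not critical. By (B4), all addresses in such a class have the same itinerary.

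For the converse, let $\X$ be the set of all addresses with the itinerary of a given periodic address. By Lemma~\ref{lem:monotone}, $\X$ is finite and is fixed pointwise by some $\sigma^q$. It is a union of classes. Suppose that it contains more than one class.

\smallskip
\emph{Step 1: choice of an interval.} Let $u,u'$ be consecutive in $\X$. Then $u^+$ and $u'^-$ lie in the same gap. Indeed, a leaf separating them has an address in $(u,u')$. Its class is then disjoint from $\X$, which contradicts Lemma~\ref{lem:crossing}.

Choose such a pair with $u\not\sim u'$. Put $\tilde u:=\nu(u')$, and let $\tilde u'$ be the successor of $\tilde u$ in $\X$. The interval $(\tilde u,u')$ contains $u$, and it contains no element of the class of $u'$. So $\tilde u\not\sim\tilde u'$, and the intervals $[u^+,u'^-]$ and $[\tilde u^+,\tilde u'^-]$ are disjoint. By Lemma~\ref{lem:steps}(1), their four ends lie in the same gap $K_0$. At most one of the two intervals contains $\theta(K_0)$. Exchanging them if necessary, we may assume that $\theta(K_0)\notin[u^+,u'^-]$.

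Put $u_j:=\sigma^ju$ and $u_j':=\sigma^ju'$. These addresses are consecutive in $\sigma^j(\X)$, which is the set of all addresses with the shifted itinerary. So the ends of $N_j:=[u_j^+,u_j'^-]$ lie in one gap $K_j$. Put $M_j:=K_j\cap N_j$. All these objects depend only on $j$ modulo $q$.

\smallskip
\emph{Step 2: for each $j$, all cuts in $M_j$ are regular, and $\sigma$ maps $M_j$ into $M_{j+1}$ in a strictly increasing way.} If one of the $K_j$ is exceptional, then all of them are, and the statement follows from Lemma~\ref{lem:covering}. So assume that none is.

We prove the statement for $j$ under the assumption that $\theta(K_{j+1})\notin M_{j+1}$. It then follows that $\theta(K_j)\notin M_j$. Otherwise $\theta(K_j)$ would be regular, and Proposition~\ref{pro:theta} would give $\theta(K_{j+1})=\sigma\theta(K_j)\in M_{j+1}$. Since $\theta(K_q)\notin M_q$ by Step~1, downward induction then covers all $j$.

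By assumption, none of the finitely many cuts $\theta(K(v))$ in $N_{j+1}$ belongs to $K_{j+1}$. Cover them by finitely many shadows of $K_{j+1}$ that neither overlap nor abut. These shadows lie in the interior of $N_{j+1}$. Subdividing also at the remaining addresses $a_v$, we obtain
\[
u_{j+1}=b_0\prec a_1\preceq b_1\prec a_2\preceq\dots\preceq b_k\prec a_{k+1}=u_{j+1}',
\]
where $a_i\sim b_i$ and all intervals $[b_i^+,a_{i+1}^-]$ are free.

Let $g$ be the branch for the sector of $u_j$ and $u_j'$. By (B4), it maps the ends of $N_{j+1}$ to the ends of $N_j$. By (B1) and (B2), it maps the free intervals to lifts that lie in $N_j$ in the same order. By (B3), the cuts between two consecutive lifts, if there are any, form a side of a leaf, so they do not belong to $K_j$. Hence $M_j$ is contained in the union of these lifts. On this union, $\sigma$ is defined and strictly increasing.

Finally, let $x\in M_j$, and suppose that $\sigma x$ lies in a shadow $[a^+,b^-]\subset N_{j+1}$ of $K_{j+1}$. Then $x\in[g(a^+),g(b^-)]$. By (B3), this interval is a shadow of $K_j$, which is impossible. So $\sigma x\in M_{j+1}$.

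\smallskip
\emph{Step 3: conclusion.} By Step~2, all iterates of a cut in $M_0$ are regular, so this cut is a bank of some address $w$. The sets $M_j$ are compact, so the entries of $w$ lie in a fixed finite set. Since $\sigma^q\colon M_0\to M_0$ is strictly increasing, Lemma~\ref{lem:monotone} shows that $\sigma^qw=w$. In particular, $M_0$ is finite.

The cut $u^+$ thus has a successor in $M_0$. By Lemma~\ref{lem:steps}, this successor has the form $w^-$, where $w\in(u,u']$ is periodic. Proposition~\ref{pro:closed} gives $u\sim w$. Therefore $w\in\X$, so $w=u'$. This contradicts $u\not\sim u'$.
\end{proof}

Preperiodic filaments can also meet at critical points. If $p\in\Pi$ is critical, then $v=f(p)$ is a singular value in $\Pi$, and we put
\[
\mathcal C(p):=\{c\in\Q\colon\sigma c=a_v\text{ and }L(c)=p\}.
\]
As in \cite{PPRS}, these sets are part of the data of the partition.

\begin{Def}[Equivalent itineraries]\label{def:equivalent}
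Let $\approx$ be the smallest equivalence relation on $\AD$ such that $s\approx t$ in the following two cases:
\begin{enumerate}
\item $s$ and $t$ have the same itinerary;
\item for some $n\ge0$, their itineraries agree in the first $n$ entries, and $\sigma^ns$ and $\sigma^nt$ lie in the same set $\mathcal C(p)$.
\end{enumerate}
If $s\approx t$, we say that $s$ and $t$ have \emph{equivalent itineraries}.
\end{Def}

By Lemma~\ref{lem:monotone}, an address in $\Q$ is equivalent only to addresses in $\Q$. Outside $\Q$, the relation $\approx$ is therefore equality of itineraries.

\begin{Thm}[The landing equivalence relation]\label{thm:preperiodic}
For $s,t\in\Q$, we have $s\sim t$ if and only if $s\approx t$.
\end{Thm}

\begin{proof}
In case (1) of Definition~\ref{def:equivalent}, Theorem~\ref{thm:periodic} gives $\sigma^ns\sim\sigma^nt$ for large $n$. In case (2), this holds for the given $n$. In both cases we apply the branches along the common part of the itinerary, and (B3) gives $s\sim t$. Hence $\approx$ implies $\sim$.

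For the converse, let $L(s)=L(t)=p$. We use induction on the preperiod of $p$. If $p$ is periodic, Theorem~\ref{thm:periodic} applies. Otherwise $\sigma s\approx\sigma t$ by induction. Let $g$ and $g'$ be the branches for the sectors of $s$ and $t$. Each branch preserves both generating relations, and hence $\approx$.

If $p$ is not critical, then $g=g'$ by (B4), so $s\approx t$. If $p$ is critical, put $v=f(p)$. By induction, $\sigma s\approx a_v\approx\sigma t$, so $s\approx g(a_v)$ and $t\approx g'(a_v)$. By (B3), both $g(a_v)$ and $g'(a_v)$ lie in $\mathcal C(p)$. Therefore $s\approx t$.
\end{proof}

This completes the proof of Theorem~\ref{main:A}.

\section{Arbitrary addresses}\label{sec:all}

In this section, $f$ is post-singularly finite. All points of $P(f)\cap J(f)$ then belong to $\Pi$.

\begin{Def}[Accumulation sets]
For $s\in\AD$, let $\Lambda(s)$ be the set of accumulation points in $\CE$ of the sequence $\zeta_n(s)$.
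\end{Def}

We need the shrinking lemma \cite[Lemma~6.2]{BR}: if $\Omega\subset\C\sm P(f)$ is a bounded Jordan domain, then the components of $f^{-n}(\Omega)$ that meet a given compact set have diameters tending to $0$ uniformly as $n\to\infty$. It has the following consequence.
\begin{enumerate}[label=$(*)$]
\item Let $\eta$ be a path in $\C\sm P(f)$, and let $\eta_k$ be a lift of $\eta$ under $f^{n_k}$, where $n_k\to\infty$. If the starting points of the $\eta_k$ converge to $z\in\CE$, then the entire paths converge to $z$.
\end{enumerate}
For $z\in\C$, cover $\eta$ by finitely many disks. For other $z$, first apply an iterate that maps $z$ into $\C$.

In particular, $\Lambda(s)$ does not depend on $\zeta$. Taking $\zeta$ on a filament shows that $\Lambda(s)\cap\C\subset J(f)$. Clearly $f(\Lambda(s))\subset\Lambda(\sigma s)$, and $\Lambda(s)=\{L(s)\}$ for $s\in\Q$.

\subsection{Comparison of partitions}

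We call a dynamic partition \emph{admissible} if:
\begin{itemize}
\item its marks have finite orbits, where an orbit ends when it reaches an irregular cut;
\item each non-critical class lies in one sector;
\item its branches map classes into classes;
\item periodic addresses with the same itinerary land together.
\end{itemize}
The addresses of an iterate $f^N$ are identified with those of $f$ by grouping entries into blocks of length $N$. This does not change the filaments \cite[Observation~4.13]{BR}.

The following theorem collects what we need from \cite{PPRS}. See Proposition~7.3 for the legs, the proof of Proposition~9.3 for (1), Propositions~6.7 and~6.8 and Corollary~6.9 for (2), and Lemmas~9.7 and~9.9 and Proposition~9.8 for (3).

\begin{Thm}[Pfrang--Petrat--Reinke--Schleicher]\label{thm:PPRS}
There are an iterate $\varphi=f^N$ and disjoint closed \emph{legs} $Z_v\subset\C$, $v\in P(f)$, with $\varphi(Z_v)=Z_{\varphi(v)}$. All periodic points in $P(f)$ are fixed by $\varphi$. If $v\in J(f)$, then $Z_v=\widehat G_a$ for some $a\in\Q$ that lands at $v$. Otherwise, $Z_v$ is the union of a set $\widehat G_a$, $a\in\Q$, and an arc $\beta_v$ that joins $v$ to $L(a)\in\C$ through the Fatou set. Moreover:
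\begin{enumerate}
\item The complement $W$ of all legs is a simply connected domain, and so is the complement of any subfamily of the legs.
\item The components of $\varphi^{-1}(\C\sm\bigcup_{v\in S(\varphi)}Z_v)$, called \emph{planar sectors}, correspond bijectively to the sectors of a dynamic partition $\I^*$ for $\varphi$. The marks are the cuts $a^+$ of the legs at $S(\varphi)$. A filament lies in the planar sector of its address, unless $\varphi$ maps it into one of these legs. In that case it meets the closure of this planar sector.
\item The partition $\I^*$ is admissible.
\end{enumerate}
\end{Thm}

In the construction of the legs, $N$ may be taken to be a multiple of any given number. The arcs $\beta_v$ are preimages of periodic internal rays, which are chosen among infinitely many with distinct landing points. So we can also make them avoid any given periodic point of $J(f)$.

\begin{Lem}[Admissibility]\label{lem:admissible}
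The partition $\I$ of Section~\ref{sec:partitions} can be chosen to be admissible.
\end{Lem}

\begin{proof}
We only have to arrange that the marks $\theta(K(v))$ have finite orbits. Here $v$ is in the Fatou set. Let $p\in\C$ be the other endpoint of $\beta_v$, and let $C$ be the finite class that lands at $p$. In the proof of Lemma~\ref{lem:position}, choose the models so that the arcs of all classes other than $C$ avoid $\beta_v$. Then no leaf outside $C$ separates $K(v)$ from $C$. The gap $K(v)$ lies in an interval $[\nu(e)^+,e^-]$ with $e\in C$, so it contains $e^-$.

The forward orbit of $K(v)$ therefore consists of finitely many gaps. By Proposition~\ref{pro:theta}, the orbit of $\theta(K(v))$ is finite, unless possibly it enters an exceptional cycle. In that case some iterate of $\sigma$ is an order-preserving bijection of a gap in this cycle and fixes an image of $e^-$. By Lemma~\ref{lem:monotone}, it fixes every cut of this gap.
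\end{proof}

For an admissible partition, let $\Theta$ be the finite set consisting of $\alpha$ and the orbits of the marks. It divides $\AD$ into finitely many \emph{basic intervals}. On a basic interval, each branch acts by prefixing a single fundamental domain. The image again lies in a basic interval, because $\Theta$ is forward invariant. An address outside $\Q$ is an interior point of its basic interval and of its sector.

\begin{Lem}[Closing lemma]\label{lem:closing}
Two distinct addresses $s,t\notin\Q$ have the same itinerary with respect to an admissible partition if and only if $\{s,t\}$ is a limit of leaves. In particular, they have the same itinerary for $\I$ if and only if they do for $\I^*$.
\end{Lem}

\begin{proof}
Suppose that leaves $\{a_k,b_k\}$ converge to $\{s,t\}$, and fix $j$. For large $k$, the addresses $\sigma^ja_k$ and $\sigma^jb_k$ lie in the sectors of $\sigma^js$ and $\sigma^jt$. As in \eqref{eq:finite}, their class is not critical for large $k$. So these two sectors coincide.

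Conversely, let $g_0,g_1,\dots$ be the branches along the common itinerary. There are basic intervals $J,J'$ such that $\sigma^ns\in J$ and $\sigma^nt\in J'$ for infinitely many $n$. Fix one such $n$, and let $m>n$ be another. The composition $g_n\circ\dots\circ g_{m-1}$ acts on $J$ by prefixing $\wu=s_n\dots s_{m-1}$, and on $J'$ by prefixing $\ww=t_n\dots t_{m-1}$.

As $m\to\infty$, the periodic addresses $a=\wu\wu\dots$ and $b=\ww\ww\dots$ converge to $\sigma^ns$ and $\sigma^nt$. So for large $m$ they lie in $J$ and $J'$, and both are fixed by this composition. They therefore have the same itinerary, and $a\sim b$. Applying $g_0\circ\dots\circ g_{n-1}$, we obtain a leaf that agrees with $\{s,t\}$ in the first $m$ entries.
\end{proof}

\subsection{Accumulation sets}

Let $s\notin\Q$, and choose $\zeta\in X_u$ for some $u\in\Q$. By \eqref{eq:tail}, $\zeta_m(s)$ lies on the filament with address $s_0\dots s_{m-1}u$, and these addresses converge to $s$. Theorem~\ref{thm:PPRS}(2) thus shows that
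\begin{equation}\label{eq:sector}
\Lambda(s)\cap\C\text{ is contained in the closure of the planar sector of }s.
\end{equation}

\begin{Lem}[Avoiding preperiodic filaments]\label{lem:avoid}
If $s\notin\Q$ and $a\in\Q$, then $\Lambda(s)\cap\widehat G_a=\emptyset$.
\end{Lem}

\begin{proof}
Suppose not. Passing to forward images, we may assume that $a$ is periodic. Choose $\varphi=f^N$ and the legs so that $\sigma^Na=a$ and no arc $\beta_v$ contains $p:=L(a)$. We claim that $\widehat G_a$ has a neighborhood that meets only one planar sector $D$.

If $\widehat G_a$ meets no leg of a singular value of $\varphi$, then it lies in a planar sector, because it is connected and invariant. Otherwise $p\in S(\varphi)$, and the leg in question is $Z_p$. The domain $O=W\cup Z_p$ is simply connected and contains no other singular value. Since $p$ is not critical, $\varphi$ maps the component $O'\supset Z_p$ of $\varphi^{-1}(O)$ conformally onto $O$. So $O'\sm Z_p$ is a conformal image of $W$, and it lies in one planar sector $D$. The filament $G_a$ meets $O'$, so it lies in $Z_p$ or in $D$. Thus $D\cup O'$ is a neighborhood as claimed.

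The set $\Lambda(\sigma^{Nn}s)$ meets $\widehat G_a$ for every $n$. By \eqref{eq:sector}, all addresses $\sigma^{Nn}s$ belong to the sector that corresponds to $D$. By Theorem~\ref{thm:PPRS}(2), so does $a$. Hence $s$ and $a$ have the same itinerary for $\I^*$. By Lemma~\ref{lem:monotone}, $s$ is periodic, a contradiction.
\end{proof}

\begin{Thm}[Landing equivalence for all addresses]\label{thm:all}
Let $f$ be post-singularly finite, choose $\I$ as in Lemma~\ref{lem:admissible}, and let $s,t\in\AD$.
\begin{enumerate}
\item If $s\approx t$, then every subsequence of $\zeta_m(s)$ that converges in $\CE$ has the same limit as the corresponding subsequence of $\zeta_m(t)$. In particular, $\Lambda(s)=\Lambda(t)$, and if $s$ lands, then $t$ lands at the same point.
\item If $s\not\approx t$, then $\Lambda(s)\cap\Lambda(t)=\emptyset$.
\end{enumerate}
\end{Thm}

\begin{proof}
If both addresses lie in $\Q$, this is Theorem~\ref{thm:preperiodic}. If exactly one does, then $s\not\approx t$, and Lemma~\ref{lem:avoid} applies. So let $s,t\notin\Q$ be distinct.

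(1) In each basic interval $J$ of $\I^*$, choose an address $u_J\in\Q$ that does not belong to a leg. Choose a point $z_J\in X_{u_J}\subset W\cap W_0$. For each pair $J,J'$, fix a loop $\eta_{JJ'}$ in $\C\sm P(f)$ that runs from $\zeta$ to $z_J$ in $W_0$, then to $z_{J'}$ in $W$, and back to $\zeta$ in $W_0$.

Given $m$, let $J$ and $J'$ be the basic intervals that contain $\sigma^ms$ and $\sigma^mt$. We claim that there is a branch $h$ of $f^{-m}$ on $W$ with
\[
h(z_J)=f_s^{-m}(z_J)\qquad\text{and}\qquad h(z_{J'})=f_t^{-m}(z_{J'}).
\]

First let $m$ be a multiple of $N$. By Lemma~\ref{lem:closing}, $s$ and $t$ have the same itinerary for $\I^*$. Since $\varphi^{-1}(W)\subset W$, we can compose on $W$ the inverse branches of $\varphi$ onto the planar sectors of this itinerary. Call the result $h$. The corresponding composition of branches of $\I^*$ acts on $J$ by prefixing $s_0\dots s_{m-1}$. So $h(z_J)$ lies on the filament with address $s_0\dots s_{m-1}u_J$. By \eqref{eq:tail}, so does $f_s^{-m}(z_J)$. These two points coincide because $f^m$ is injective on filaments. The same argument applies to $t$.

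For general $m$, choose $r\ge0$ so that $N$ divides $m+r$. Apply one branch of $\I$ to both $s$ and $t$, $r$ times. Use the first case for the resulting addresses and $m+r$, and compose with $f^r$. This proves the claim.

It follows that, for every $m$, the points $\zeta_m(s)$ and $\zeta_m(t)$ are joined by a lift under $f^m$ of one of the finitely many loops $\eta_{JJ'}$. Now apply $(*)$.

(2) Let $z\in\Lambda(s)\cap\Lambda(t)$. By Lemma~\ref{lem:avoid}, the orbit of $z$ avoids all sets $\widehat G_a$ with $a\in\Q$. Every added point of $\CE$ is eventually mapped to $P(f)\cap J(f)\subset\Pi$, so $z\in\C$. Hence $z\in J(f)$, and its orbit avoids all legs. Each point $\varphi^n(z)$ therefore lies in an open planar sector. By \eqref{eq:sector}, this is the planar sector of both $\sigma^{Nn}s$ and $\sigma^{Nn}t$. So $s$ and $t$ have the same itinerary for $\I^*$. By Lemma~\ref{lem:closing}, they also have the same itinerary for $\I$, and $s\approx t$.
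\end{proof}

This proves Theorem~\ref{main:B}.

\end{document}
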